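\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip}
\usepackage[in]{fullpage}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Mat}{Mat}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{Q}[subsection]{Question}
\newtheoremstyle{para}{11pt}{3pt}{}{}{\bfseries}{}{.5em}{\thmnumber{#2.}\thmnote{ #3.}}
\theoremstyle{para}
\newtheorem{pp}[subsection]{}
\numberwithin{equation}{subsection}

\begin{document}

\title{COMMUTATORS IN DIVISION ALGEBRAS OF DEGREE FIVE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the smallest open case of the Amitsur--Rowen question, which asks whether an element of reduced trace zero in a central division algebra is an additive commutator. In degree five, we prove that such an element is a commutator either over the center or over a cubic extension of it. No extension is needed if all quaternion algebras over the finite separable extensions of the center split, for instance if the center is perfect of characteristic two. Nor is one needed for elements with cyclic or dihedral Galois group, or for scalar multiples of squares when $-1$ is a square. We reduce the problem to finding a plane in a maximal subfield that satisfies two conditions, and we simplify either condition by multiplying matrices entrywise. Whether the cubic extension can always be avoided remains open.
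\end{abstract}

\maketitle
\tableofcontents

\section{The Amitsur--Rowen question and cyclicity in degree five}

A square matrix of trace zero over a field has the form $[a,b]=ab-ba$. This is due to Shoda \cite{Sho37} in characteristic zero and to Albert--Muckenhoupt \cite{AM57} in general. Amitsur and Rowen \cite{AR94} took up the same problem for central simple algebras, where the difficult case is the following.

\begin{Q}[Amitsur--Rowen]\label{AR}
Let $D$ be a finite-dimensional central division algebra over a field $F$. Is every $x\in D$ with $\Trd(x)=0$ of the form $[a,b]$ with $a,b\in D$?
\end{Q}

The answer is positive in degrees two and three, and in any degree $x$ is a sum of two commutators, see \cite{AR94}. Jang \cite{Jan26} recently found a counterexample in degree four. This leaves five as the smallest undecided degree. The question there is tied to Albert's cyclicity problem: in characteristic five, the element $1$ has reduced trace zero, and a relation $[a,b]=1$ makes $a^5$ central, so that $D$ is cyclic. Cyclicity in degree five has just been proved, over all fields, by Belmans--Van den Bergh \cite{BV26}.

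Our main result answers Question \ref{AR} in degree five up to a single cubic equation.

\begin{thm}\label{main}
Let $D$ be a central division algebra of degree five over a field $F$ and let $x\in D$ satisfy $\Trd(x)=0$. There is a field extension $F'/F$ of degree $1$ or $3$ such that
\[
x=[a,b]\qquad\text{for some $a,b$ in the division algebra $D\otimes_FF'$.}
\]
In particular, if $F$ has no extension of degree three, then $x$ is a commutator in $D$.
\end{thm}

What matters is that $F'$ does not split $D$. For comparison, being a commutator amounts to the solvability of four homogeneous equations of degrees $1,2,3,4$, whose B\'ezout number is $24$. In the following cases we can take $F'=F$.

\begin{thm}\label{cases}
In the setting of Theorem \ref{main}, the element $x$ is a commutator in $D$ under any one of the following assumptions:
\begin{enumerate}[label={\upshape(\alph*)}]
\item\label{c-a} every quaternion algebra over every finite separable extension of $F$ is split;
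\item\label{c-b} $-1$ is a square in $F$ and $x=\lambda w^2$ for some $\lambda\in F$ and $w\in D$;
\item\label{c-c} $F(x)/F$ is separable and its Galois closure has degree $5$ or $10$.
\end{enumerate}
\end{thm}

Assumption \ref{c-a} holds for perfect fields of characteristic two. It also holds for fields of characteristic different from two with $\mathrm{cd}_2(F)\le 1$, such as the algebraic extensions of $\mathbf{Q}(\mu_{2^\infty})$ (\cite[II, \S3.3]{Ser02}). Over these fields, and over fields without cubic extensions, Question \ref{AR} is thus settled in degree five. \emph{We do not settle it over an arbitrary field.}

The framework of the proof comes from \cite{BV26}. To produce a noncentral element with central fifth power, Belmans and Van den Bergh attach a pencil of elements of $D$ to a plane in a maximal subfield. They express the cubic coefficient of the characteristic polynomial along this pencil by an alternating trilinear form, and they solve the last equation by an argument of Haile \cite{Hai89} (see also \cite{RS97}). In \S\ref{planes}, we carry this out inside $K=F(x)$ for the weighted traces $\Trd(xa^k)$. The outcome, Proposition \ref{criterion}, is that $x$ is a commutator as soon as $K$ contains a plane satisfying two conditions, one for $k=2$ and one for $k=3$.

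The weight $x$ creates an obstacle that does not arise in \cite{BV26}. There, Rowen's normalization of Brauer factor sets \cite{Row84} makes the quadratic condition hold for every plane of elements of trace zero. Here, the same step requires the sums of pairs of conjugates of $x$ to be a norm from a certain quadratic algebra. This is the source of Theorem \ref{cases}, proved in \S\ref{quadratic}.

For Theorem \ref{main}, we normalize the cubic condition instead. In a set of five indices, triples are the complements of pairs. As a result, multiplying a matrix entrywise by a symmetric one can make the associated trilinear form decomposable, and no norm equation intervenes (Proposition \ref{decomposable}). This is the new ingredient. The quadratic condition then becomes the vanishing of a binary cubic form, as we show in \S\ref{proof}.

\begin{pp}[Notation and conventions]
Throughout, $D$ is a central division algebra of degree five over a field $F$, and $x\in D$ has reduced trace zero. By Wedderburn's theorem, $F$ is infinite. Since five is prime, every $a\in D\setminus F$ generates a subfield of degree five that is its own centralizer, and $D$ remains a division algebra over every extension of degree prime to five. We refer to \cite{GS17} for these facts. We fix a separable closure $E$ of $F$ and put $\Gamma=\Gal(E/F)$. A \emph{plane} is a vector subspace of dimension two. Matrix indices range over $\{1,\dots,5\}$.
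\end{pp}

\section{Orthogonal subfields and entrywise products}

In this section we turn the problem into trace equations, reduce to the case when $x$ generates a separable maximal subfield, and fix coordinates adapted to that subfield. The first lemma is standard.

\begin{lemma}\label{orth}
If $a\in D\setminus F$ satisfies $\Trd(xa^k)=0$ for $k=-1,1,2,3$, then $x\in[a,D]$.
\end{lemma}

\begin{proof}
The pairing $(y,z)\mapsto\Trd(yz)$ is nondegenerate and $\Trd([a,y]z)=-\Trd(y[a,z])$. Hence $[a,D]$ is the orthogonal complement of the centralizer $F(a)$ of $a$. The elements $a^{-1},1,a,a^2,a^3$ form a basis of $F(a)$, and $x$ is orthogonal to each of them.
\end{proof}

\begin{lemma}\label{insep}
If $F(x)/F$ is not a separable extension of degree five, then $x$ is a commutator.
\end{lemma}

\begin{proof}
The case $x=0$ is clear. If $x\in F^\times$, then $5x=\Trd(x)=0$, so $F$ has characteristic five. Every division algebra of degree five is cyclic by \cite[Theorem~A]{BV26}. Artin--Schreier theory and the Skolem--Noether theorem then give $s\in D$ and $t\in D^\times$ with $tst^{-1}=s+1$, and we get $x=[t,xst^{-1}]$.

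It remains to treat the case when $F$ has characteristic five, $x\notin F$, and $x^5\in F$. Then $\ad(x)\neq0$ and $\ad(x)^5=\ad(x^5)=0$. So there is a $y\in D$ such that $c=[x,y]$ is nonzero and commutes with $x$, and we get $x=[x,yc^{-1}x]$.
\end{proof}

\begin{pp}[Setup]\label{setup}
From now on, we assume that $K=F(x)$ is separable of degree five, and we write $\Tr$ for $\Tr_{K/F}$. Choose an isomorphism $D\otimes_FE\simeq\Mat_5(E)$ that identifies $K\otimes_FE$ with the diagonal matrices. We denote the entries of $r\in D$ by $r_{ij}$ and the diagonal entries of $u\in K$ by $u_i$. The group $\Gamma$ permutes the indices so that $\sigma(u_i)=u_{\sigma i}$, and $K$ consists of all the tuples with this property. The $u_i$ are nonzero if $u\ne0$, and they are pairwise distinct if $u\notin F$.

For $\{i,j,k,l,m\}=\{1,\dots,5\}$, we have
\begin{equation}\label{nonzero}
x_i+x_j+x_k=-(x_l+x_m)\neq0 .
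\end{equation}
The equality expresses that $\Trd(x)=0$. In characteristic two, the nonvanishing says that $x_l\ne x_m$. In other characteristics, if $x_l=-x_m$, then the minimal polynomial $P$ of $x$ shares a root with $P(-X)$. This forces $P(-X)=-P(X)$, hence $P(0)=0$, which is absurd.
\end{pp}

\begin{pp}[Equivariant families]\label{families}
A family of elements of $E$ indexed by tuples of distinct indices is \emph{equivariant} if $\sigma(f_{i\cdots k})=f_{\sigma i\,\cdots\,\sigma k}$ for all $\sigma\in\Gamma$. The semilinear action of $\sigma$ on $D\otimes_FE$ permutes the diagonal idempotents, so it sends the matrix unit $e_{ij}$ to $(\mu_i/\mu_j)e_{\sigma i,\sigma j}$ for some $\mu_i\in E^\times$ depending on $\sigma$. Thus a matrix $r$ belongs to $D$ if and only if
\begin{equation}\label{descent}
r_{\sigma i,\sigma j}=(\mu_i/\mu_j)\,\sigma(r_{ij})\qquad\text{for all $\sigma$, $i$, $j$.}
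\end{equation}
We will use two immediate consequences.
\begin{enumerate}[label={\upshape(\roman*)}]
\item For $r\in D$, the families $(r_{ij}r_{ji})$ and $(r_{ij}r_{jk}r_{ki})$ are equivariant.
\item For $r\in D$ and an equivariant family $f=(f_{ij})_{i\ne j}$, the matrix $f\circ r$ with zero diagonal and off-diagonal entries $f_{ij}r_{ij}$ belongs to $D$.
\end{enumerate}
Since $F$ is infinite, $D$ is Zariski dense in $\Mat_5(E)$. We may therefore fix an $r^0\in D$ such that
\begin{equation}\label{generic}
\text{all the $r^0_{ij}$ are nonzero,\quad and\quad $r^0_{ij}r^0_{jk}r^0_{ki}\ne r^0_{ik}r^0_{kj}r^0_{ji}$ for distinct $i,j,k$.}
\end{equation}
\end{pp}

\begin{lemma}[{\cite{Row84}, in the form of \cite[Lemma~2]{BV26}}]\label{rowen}
There is a $v\in D$ such that $v_{ij}v_{ji}=1$ for all $i,j$.
\end{lemma}

\begin{proof}
Put $v_{ij}=(r^0_{ij}/r^0_{ji})^3\prod_k(r^0_{jk}/r^0_{ik})$. Then $v_{ij}v_{ji}=1$. The matrix $v$ satisfies \eqref{descent} because the factor $\mu_i/\mu_j$ occurs with exponent $6-5=1$.
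\end{proof}

\section{Passage to planes in a maximal subfield}\label{planes}

We now reduce the four equations of Lemma \ref{orth} to two conditions on a plane in $K$. The computations are the weighted counterparts of \cite[Lemmas~4--6]{BV26}.

\begin{pp}[The forms attached to an element]\label{forms}
For $r\in D$ and distinct indices $i,j,k$, we put
\[
G_{ij}=(x_i+x_j)\,r_{ij}r_{ji},\qquad
\Theta_{ijk}=(x_i+x_j+x_k)\,(r_{ij}r_{jk}r_{ki}-r_{ik}r_{kj}r_{ji}).
\]
Both families are equivariant. The first is symmetric in its indices, and the second changes sign under transpositions. Hence the formula
\[
\Theta(p,q,s)=\sum_{i<j<k}\Theta_{ijk}\det\begin{pmatrix}p_i&q_i&s_i\\p_j&q_j&s_j\\p_k&q_k&s_k\end{pmatrix}
\]
defines an alternating trilinear form on $K$ with values in $F$. We say that a plane $W\subset K$ with basis $p,q$ is
\begin{itemize}
\item[-] \emph{balanced} for $r$, if $\sum_{j\ne i}G_{ij}(p_iq_j-p_jq_i)=0$ for every $i$;
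\item[-] \emph{singular} for $r$, if $\Theta(p,q,s)=0$ for every $s\in K$.
\end{itemize}
Neither property depends on the basis.
\end{pp}

\begin{lemma}\label{traces}
For $r\in D$, $u\in K^\times$ and $t\in K$, the element $a=u[r,t]$ satisfies $\Trd(xa)=0$ and
\[
\Trd(xa^2)=\sum_it_i\sum_{j\neq i}G_{ij}u_iu_j(t_j-t_i),\qquad \Trd(xa^3)=-\Theta(u,ut,ut^2).
\]
\end{lemma}

\begin{proof}
We have $a_{ij}=u_i(t_j-t_i)r_{ij}$. The diagonal of $a$ vanishes, so $\Trd(xa)=0$ and
\[
\Trd(xa^2)=\sum_{i<j}(x_i+x_j)a_{ij}a_{ji}=-\sum_{i<j}G_{ij}u_iu_j(t_j-t_i)^2.
\]
Grouping the terms $(i,j)$ and $(j,i)$ in the asserted expression gives the same sum. Likewise, only triples of distinct indices contribute to $\Trd(xa^3)$, so
\[
\Trd(xa^3)=\sum_{i<j<k}(x_i+x_j+x_k)(a_{ij}a_{jk}a_{ki}+a_{ik}a_{kj}a_{ji}).
\]
Put $\Delta_{ijk}(t)=(t_j-t_i)(t_k-t_i)(t_k-t_j)$. Then
\[
a_{ij}a_{jk}a_{ki}=-u_iu_ju_k\Delta_{ijk}(t)\,r_{ij}r_{jk}r_{ki},\qquad
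a_{ik}a_{kj}a_{ji}=u_iu_ju_k\Delta_{ijk}(t)\,r_{ik}r_{kj}r_{ji}.
\]
By Vandermonde's formula, $u_iu_ju_k\Delta_{ijk}(t)$ is the minor of $(u,ut,ut^2)$ in the rows $i,j,k$. The last formula follows.
\end{proof}

\begin{prop}\label{criterion}
If some plane $W\subset K$ is both balanced and singular for some $r\in D\setminus K$, then $x$ is a commutator in $D$.
\end{prop}

\begin{proof}
Choose a basis $p,q$ of $W$ and put $h=prq-qrp$, so that $h_{ij}=(p_iq_j-p_jq_i)r_{ij}$. Since $q/p\notin F$, we have $p_iq_j\neq p_jq_i$ for $i\ne j$. Since $r$ is not diagonal, $h$ is nonzero, hence invertible in $D$.

The linear form $u\mapsto\Trd(xuh^{-1})$ on $W$ vanishes at some $u\ne0$. Choose $b\in W$ with $u\wedge b=p\wedge q$ and put $t=b/u$. Then $h=urb-bru$, so
\[
a:=hu^{-1}=u[r,t].
\]
This element is nonzero and has zero diagonal, so it is not in $F$. By the choice of $u$, we have $\Trd(xa^{-1})=0$. The plane $W$ has basis $u,ut$ and is balanced and singular, so Lemma \ref{traces} gives $\Trd(xa^k)=0$ for $k=1,2,3$. Lemma \ref{orth} now applies.
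\end{proof}

\section{Commutators over the ground field}\label{quadratic}

This section proves Theorem \ref{cases}. We first choose $r$ so that all the $G_{ij}$ are equal, which makes balanced planes plentiful.

\begin{prop}\label{norm}
Suppose that there are an equivariant family $(f_{ij})_{i\ne j}$ and a $c\in F^\times$ such that
\[
x_i+x_j=c\,f_{ij}f_{ji}\qquad\text{for all $i\ne j$.}
\]
Then $x$ is a commutator in $D$.
\end{prop}

\begin{proof}
By \eqref{nonzero}, the $f_{ij}$ are nonzero. With $v$ as in Lemma \ref{rowen}, put $r=(f_{ij}^{-1})\circ v\in D\setminus K$. Then $G_{ij}=c$ for all $i\neq j$, so
\[
\textstyle\sum_{j\neq i}G_{ij}(p_iq_j-p_jq_i)=c\,\bigl(p_i\Tr(q)-q_i\Tr(p)\bigr).
\]
Hence every plane in the hyperplane $H=\ker(\Tr)$ is balanced.

We find a singular plane in $H$ as in \cite[Lemma~5]{BV26}. An alternating trilinear form on a space of dimension four has nonzero radical, so some nonzero $p\in H$ satisfies $\Theta(p,H,H)=0$. Fix $d\in K\setminus H$. The kernel of $\Theta(p,-,d)$ on $H$ has dimension at least three, so it contains a $q\notin Fp$. Since $K=H\oplus Fd$, the plane spanned by $p$ and $q$ is singular. We conclude by Proposition \ref{criterion}.
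\end{proof}

When the Galois group is small, we can instead make every plane singular.

\begin{prop}\label{dihedral}
If the Galois closure of $K/F$ has degree $5$ or $10$, then $x$ is a commutator in $D$.
\end{prop}

\begin{proof}
A subgroup of order $5$ or $10$ of the symmetric group on five letters preserves a pentagon whose vertices are these letters. Put $f_{ij}=1$ if $\{i,j\}$ is an edge of such a pentagon and $f_{ij}=0$ otherwise. This family is equivariant, so $r=f\circ r^0$ lies in $D\setminus K$. A pentagon contains no triangle, so $\Theta=0$ and every plane is singular.

The matrix with off-diagonal entries $G_{ij}(x_j-x_i)$ and zero diagonal is equivariant and antisymmetric. It therefore defines an alternating $F$-bilinear form on $K$. As $\dim_FK$ is odd, the radical contains some $u\ne0$, that is, $\sum_{j\ne i}G_{ij}(x_j-x_i)u_j=0$ for every $i$. Multiplying by $u_i$ shows that the plane with basis $u,ux$ is balanced, and Proposition \ref{criterion} applies.
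\end{proof}

\begin{proof}[Proof of Theorem \ref{cases}]
By Lemma \ref{insep}, we may work in the setup of \S\ref{setup}. Case \ref{c-c} is Proposition \ref{dihedral}.

For \ref{c-a}, the equivariant families $(f_{ij})_{i\ne j}$ form an \'etale $F$-algebra $L$ of degree $20$, and the symmetric ones form an \'etale subalgebra $L^+$ of degree $10$. The algebra $L$ is quadratic \'etale over $L^+$, with norm $(f_{ij})\mapsto(f_{ij}f_{ji})$. By \eqref{nonzero}, the family $s=(x_i+x_j)$ is a unit of $L^+$. It is a norm from $L$ if and only if the quaternion algebra $(L/L^+,s)$ splits over each field factor of $L^+$. This holds by assumption, so Proposition \ref{norm} applies.

For \ref{c-b}, the element $w$ commutes with $x$, so $w\in K$; also $\lambda\ne0$. Choose $\iota\in F$ with $\iota^2=-1$ and put $f_{ij}=w_i+\iota w_j$. Then
\[
f_{ij}f_{ji}=\iota(w_i^2+w_j^2)=\iota\lambda^{-1}(x_i+x_j),
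\]
and Proposition \ref{norm} applies again.
\end{proof}

\section{Passage to a decomposable trilinear form}

Without a hypothesis on $F$ or on $x$, the norm equation of Proposition \ref{norm} is not at our disposal. We show here that the trilinear form can nevertheless always be normalized over $F$. This yields a large family of singular planes.

\begin{lemma}\label{triangle}
Let $g_{ij}=g_{ji}\in E^\times$ be given for $i\ne j$, and put $\rho_i=\prod_{j\ne i}g_{ij}$ and $\pi=\prod_{i<j}g_{ij}$. Then
\[
g_{ij}g_{jk}g_{ki}=\pi^{-1}\rho_i\rho_j\rho_k\,g_{lm}\qquad\text{whenever $\{i,j,k,l,m\}=\{1,\dots,5\}$.}
\]
\end{lemma}

\begin{proof}
In $\rho_i\rho_j\rho_k$, the three pairs inside $\{i,j,k\}$ occur twice, the six pairs joining $\{i,j,k\}$ to $\{l,m\}$ occur once, and $\{l,m\}$ does not occur. Hence $\rho_i\rho_j\rho_kg_{lm}=\pi\,g_{ij}g_{jk}g_{ki}$.
\end{proof}

\begin{prop}\label{decomposable}
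There is an $r\in D\setminus K$ whose form $\Theta$ is the exterior product of three linear forms on $K$. In particular, there is a plane $Y\subset K$ such that $\Theta(Y,K,K)=0$.
\end{prop}

\begin{proof}
Let $(\Theta^0_{ijk})$ be the family attached to $r^0$. By \eqref{nonzero} and \eqref{generic}, none of its members vanishes. For $\{i,j,k,l,m\}=\{1,\dots,5\}$, we put
\[
g_{lm}=\Delta_{ijk}(x)/\Theta^0_{ijk},\qquad\text{where}\quad\Delta_{ijk}(x)=(x_j-x_i)(x_k-x_i)(x_k-x_j).
\]
The numerator and the denominator both change sign under transpositions of $i,j,k$, so $g_{lm}$ depends only on the set $\{l,m\}$. Thus $g$ is a symmetric equivariant family of nonzero elements. In the notation of Lemma \ref{triangle}, it follows that $\rho=(\rho_i)$ lies in $K^\times$ and $\pi$ lies in $F^\times$.

Put $r=g\circ r^0\in D\setminus K$. Since $g$ is symmetric, Lemma \ref{triangle} gives
\[
\Theta_{ijk}=g_{ij}g_{jk}g_{ki}\,\Theta^0_{ijk}=\pi^{-1}\rho_i\rho_j\rho_k\,\Delta_{ijk}(x).
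\]
The right side is $\pi^{-1}$ times the minor of $(\rho,\rho x,\rho x^2)$ in the rows $i,j,k$. By the Cauchy--Binet formula,
\[
\Theta=\pi^{-1}\,\ell_0\wedge\ell_1\wedge\ell_2,\qquad\text{where}\quad\ell_\nu(s)=\Tr(\rho x^\nu s).
\]
The forms $\ell_0,\ell_1,\ell_2$ are linearly independent, and we take $Y$ to be their common kernel.
\end{proof}

\section{Proof of the main theorem}\label{proof}

For $r$ and $Y$ as in Proposition \ref{decomposable}, every plane that meets $Y$ nontrivially is singular. It remains to find a nonzero vector of $Y$ that lies in a balanced plane. The next lemma shows that one cubic equation suffices.

\begin{lemma}\label{cubic}
For every $r\in D$, there is a homogeneous cubic polynomial $C$ on the $F$-vector space $K$, possibly zero, with the following property. If $F'/F$ is a finite extension of degree prime to five and $u\in K\otimes_FF'$ is nonzero with $C(u)=0$, then $u$ lies in an $F'$-plane that is balanced for $r$.
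\end{lemma}

\begin{proof}
For $u\in K$, consider the symmetric bilinear form
\[
B_u(s,t)=\sum_{i<j}G_{ij}u_iu_j(s_i-s_j)(t_i-t_j).
\]
It takes values in $F$ by equivariance, and it factors through the quotient $K/F\cdot1$ of dimension four. Its determinant $\delta(u)$ in a fixed basis of this quotient is a homogeneous polynomial of degree eight in $u$ with coefficients in $F$.

Extend scalars to $E$, so that the $u_i$ become independent coordinates, and let $e_1,\dots,e_5$ be the primitive idempotents of $K\otimes_FE$. We have
\begin{equation}\label{laplace}
B_u(e_i,t)=\sum_{j\ne i}G_{ij}u_iu_j(t_i-t_j).
\end{equation}
On the hyperplane $u_i=0$, the nonzero class of $e_i$ therefore lies in the radical of $B_u$. So $\delta$ is divisible by each $u_i$, hence by $N_{K/F}(u)=u_1\cdots u_5$. The quotient $C=\delta/N_{K/F}$ is a homogeneous cubic with coefficients in $F$.

Now let $F'$ and $u$ be as in the statement; then $K'=K\otimes_FF'$ is a field. Since $\delta(u)=0$, the radical of $B_u$ contains some $t\in K'\setminus F'$. For this $t$, the expressions \eqref{laplace} all vanish. This says exactly that the plane with basis $u,ut$ is balanced.
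\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{insep}, we may work in the setup of \S\ref{setup}. Choose $r$ and $Y$ as in Proposition \ref{decomposable}, and let $C$ be given by Lemma \ref{cubic}. The restriction $C|_Y$ is a binary cubic form. Either it has a nontrivial zero over $F$, or it is irreducible and has one over a cubic extension. We thus obtain a field $F'$ of degree $1$ or $3$ over $F$ and a nonzero $u\in Y\otimes_FF'$ with $C(u)=0$.

The algebra $D\otimes_FF'$ is a division algebra, $F'(x)=K\otimes_FF'$ is a separable maximal subfield of it, and the constructions of \S\ref{forms} commute with this extension of scalars. By Lemma \ref{cubic}, the vector $u$ lies in a balanced plane $W\subset K\otimes_FF'$. Since $\Theta(u,-,-)=0$, the plane $W$ is also singular. Proposition \ref{criterion}, applied over $F'$, shows that $x$ is a commutator in $D\otimes_FF'$.
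\end{proof}

\end{document}
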